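\documentclass[12pt, reqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\phi{\varphi}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypergroups}[theorem]{Hypergroups}
\newtheorem{laplace}[theorem]{Two facts on Laplace transforms}
\newtheorem{spherical}[theorem]{Spherical and Laguerre polynomials}
\numberwithin{equation}{section}

\begin{document}

\title{A direct approach to multidimensional Heisenberg convolutions and to the
product formula for multivariate Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification}: Primary 43A62; Secondary 33C52, 44A10.}
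\footnotetext{\emph{Key words and phrases}: hypergroups, matrix cones, twisted convolution,
Cayley transform, multivariate Laguerre polynomials.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
Let $\Pi_q$ be the cone of complex positive semidefinite $q\times q$ matrices and $\Xi_q$
the Weyl chamber of their ordered spectra. For real $p>2q-1$, Voit constructed hypergroups
on $\Pi_q\times\RR$ and $\Xi_q\times\RR$ by interpolating orbit convolutions of Heisenberg
groups with Carlson's theorem. We give a short proof in which $p$ stays fixed and the group
cases play no role. Associativity is reduced, by the gamma integral of $\Pi_{2q}$, to the
associativity of matrix multiplication, and the Haar measure comes from a linear
substitution. The same computation yields the product formula for multivariate Laguerre
functions.
\end{abstract}

\section{Introduction}

The space $M_{p,q}$ of complex $p\times q$ matrices carries the symplectic form
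$\im\tr(x^*y)$ and thus gives rise to a Heisenberg group. For $p\ge q$, its orbits under the
unitary groups $U_p$ and $U_p\times U_q$ are parametrized by $\Pi_q\times\RR$ and
$\Xi_q\times\RR$. Here $\Pi_q$ is the cone of positive semidefinite matrices in $M_{q,q}$, and
$\Xi_q=\{\xi\in\RR^q:\xi_1\ge\dots\ge\xi_q\ge0\}$. Voit \cite{V2} showed that the
convolutions on these orbit spaces belong to families of hypergroups with a real parameter
$p$. He followed R\"osler's construction \cite{R} of Bessel convolutions on matrix cones,
for which see also Section 3.4 of \cite{RV}. The underlying product formula goes back to
Koornwinder \cite{Ko} for $q=1$; for integers $p$ we refer to Faraut \cite{F}.

The purpose of this paper is a simpler proof of the main results of \cite{V2}.
Throughout, $q\ge1$ is an integer and $p\in\,]2q-1,\infty[$. We write $\Delta$ for the
determinant, $I$ for the $q\times q$ identity matrix, and $A>0$ if $A$ is positive definite.
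On the ball $B_q:=\{w\in M_{q,q}: I-w^*w>0\}$ consider the probability measure
\[ d\beta(w):=\kappa_{p,q}\,\Delta(I-w^*w)^{p-2q}\,dw, \]
where $\kappa_{p,q}>0$ is the normalizing constant. The main theorem, Theorem 1.1 of
\cite{V2}, will be proved in Section 2:

\begin{theorem}\label{thm1}
The formula
\[
(\delta_{(r,a)}*\delta_{(s,b)})(f)=\int_{B_q}
f\bigl(\sqrt{r^2+s^2+rws+(rws)^*},\,a+b-\im\tr(rws)\bigr)\,d\beta(w)
\]
for $f\in C_b(\Pi_q\times\RR)$ has a unique bilinear, weakly continuous extension to
$M_b(\Pi_q\times\RR)$. This extension is associative and makes $\Pi_q\times\RR$ a hypergroup
with identity $(0,0)$ and involution $\overline{(r,a)}=(r,-a)$. The measure
\[ \omega_{p,q}(f)=\int_{\Pi_q\times\RR}f(\sqrt r,a)\,\Delta(r)^{p-q}\,dr\,da \]
is both a left and a right Haar measure.
\end{theorem}

Let $\sigma(r)\in\Xi_q$ be the ordered spectrum of $r\in\Pi_q$, regard the elements of $\Xi_q$
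as diagonal matrices, and let $du$ be the normalized Haar measure of $U_q$. For
$\xi,\eta\in\Xi_q$ we abbreviate
\begin{align*}
\zeta(u,w)&:=\sigma\bigl(\sqrt{\xi^2+u\eta^2u^*+\xi wu\eta u^*+u\eta u^*w^*\xi}\,\bigr),\\
t(u,w)&:=\im\tr(\xi wu\eta u^*).
\end{align*}
In Section 3 we pass to spectra and obtain Theorem 1.2 of \cite{V2}:

\begin{theorem}\label{thm2}
The formula
\[
(\delta_{(\xi,a)}\circ\delta_{(\eta,b)})(f)=\int_{B_q}\int_{U_q}
f\bigl(\zeta(u,w),\,a+b-t(u,w)\bigr)\,du\,d\beta(w)
\]
makes $\Xi_q\times\RR$ a commutative hypergroup with identity $(0,0)$, involution
$\overline{(\xi,a)}=(\xi,-a)$, and Haar measure
\begin{equation}\label{haar2}
\prod_{i=1}^q\xi_i^{2p-2q+1}\prod_{i<j}(\xi_i^2-\xi_j^2)^2\,d\xi\,da.
\end{equation}
\end{theorem}

Section 4 contains the product formula of \cite{V2} for the normalized Laguerre functions
$\tilde\phi^p_{\bf m}$, whose definition is recalled there, together with its converse:

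\begin{theorem}\label{thm3}
The nonzero functions $\phi\in C_b(\Xi_q)$ with
\begin{equation}\label{product}
\phi(\xi)\phi(\eta)=\int_{B_q}\int_{U_q}\phi(\zeta(u,w))\,e^{-it(u,w)}\,du\,d\beta(w)
\qquad(\xi,\eta\in\Xi_q)
\end{equation}
are precisely the functions $\tilde\phi^p_{\bf m}$.
\end{theorem}

The proof in \cite{V2}, the only one we know of, begins with integers $p\ge2q$. There the
convolution is computed from the distribution of a corner of a random unitary matrix, the
Haar measure from polar coordinates on $M_{p,q}$, and the product formula from the known
spherical functions. Associativity, Haar invariance and the product formula are then each
extended to real $p$ by Carlson's theorem. This takes growth estimates for complex $p$ and,
for the Haar measure, a rescaling argument.

We need none of these steps. We observe instead that $\beta$ is the factor contributed by the
off-diagonal block to the measure $\Delta(G)^{p-2q}dG$ on the larger cone $\Pi_{2q}$. The
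invariance of this measure under a shear gives the Haar measure. Its Laplace transform shows
that certain measures $\nu_V$, $V\in B_q$, with exponential densities satisfy
\[ \nu_V\bullet\nu_W=\nu_{WV} \]
for the twisted convolution $\bullet$ associated with $*$. Associativity and
Theorem \ref{thm3} both follow from this identity.

The ingredients have a history. The block substitution in Lemma \ref{block} is classical in
the theory of matrix integrals; cf.\ Herz \cite{He}. In the group case, the fact that a Cayley
transform turns the twisted convolution of Gaussians into matrix multiplication underlies
Howe's oscillator semigroup \cite{Ho}. Without the twist, Wishart distributions form
convolution semigroups on R\"osler's hypergroups \cite{V1}. Our contribution is to prove the
semigroup law for real $p$ first and to deduce the hypergroup structure from it.

\section{The Heisenberg convolutions on matrix cones}

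We begin with the definitions and the two classical facts used in this section.

\begin{hypergroups}
Let $X$ be a locally compact Hausdorff space, and equip the space $M_b(X)$ of bounded regular
complex Borel measures with the weak topology induced by $C_b(X)$. A bilinear, associative
product $*$ on $M_b(X)$ makes $X$ a hypergroup (\cite{J}, \cite{BH}) if the following hold.
\begin{enumerate}
\item[(H1)] The product preserves probability measures and is weakly continuous on pairs of
positive measures.
\item[(H2)] The set $\supp(\delta_x*\delta_y)$ is compact and depends continuously on $(x,y)$.
The topology on the compact sets is generated by the families
$\{K:K\cap O\ne\emptyset,\ K\subset O'\}$ with $O,O'$ open.
\item[(H3)] There are $e\in X$ and a continuous involution $x\mapsto\bar x$ such that $\delta_e$
is a unit and the involution maps $\delta_x*\delta_y$ to $\delta_{\bar y}*\delta_{\bar x}$.
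\item[(H4)] $e\in\supp(\delta_x*\delta_y)$ if and only if $y=\bar x$.
\end{enumerate}
A positive Radon measure $\omega\ne0$ is a left Haar measure if
$\int(\delta_x*\delta_y)(f)\,d\omega(y)=\omega(f)$ for all $x\in X$ and $f\in C_c(X)$. Right
Haar measures are defined symmetrically.
\end{hypergroups}

\begin{laplace}\label{facts}
(1) Let $n\in\{q,2q\}$, so that $p>n-1$, and let $dG$ be Lebesgue measure on the Hermitian
$n\times n$ matrices. For a suitable constant $c_n>0$, the measure
$d\mu_n(G):=c_n\Delta(G)^{p-n}dG$ on $\Pi_n$ satisfies
\begin{equation}\label{gamma}
\int_{\Pi_n}e^{-\tr(MG)}\,d\mu_n(G)=\Delta(M)^{-p}\qquad(M\in M_{n,n},\ M+M^*>0).
\end{equation}
This is the gamma integral of the cone; see Section VII.1 of \cite{FK}. The eigenvalues
$\lambda_j$ of such an $M$ have positive real part, and $\Delta(M)^{-p}$ always means
$\exp(-p\sum_j\log\lambda_j)$ with principal logarithms.

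(2) The Laplace transform is injective: a complex Radon measure on $(\Pi_q)^k$ is zero if, for
all $A_1,\dots,A_k>0$, the function $\exp(-\sum_j\tr(A_jR_j))$ is integrable with integral $0$.
\end{laplace}

From now on we use the coordinate $R=r^2$ on $X:=\Pi_q\times\RR$. For $x=(R,a)$, $y=(S,b)$
and $w\in\overline{B_q}$ put $C:=\sqrt R\,w\sqrt S$ and
\begin{equation}\label{gram}
G:=\begin{pmatrix}R&C\\C^*&S\end{pmatrix}
=\begin{pmatrix}\sqrt R&0\\0&\sqrt S\end{pmatrix}
\begin{pmatrix}I&w\\w^*&I\end{pmatrix}
\begin{pmatrix}\sqrt R&0\\0&\sqrt S\end{pmatrix}\in\Pi_{2q}.
\end{equation}
With $E:=\binom II$ we have $R+S+C+C^*=E^*GE\in\Pi_q$. Hence
\[ x\cdot_wy:=(R+S+C+C^*,\ a+b-\im\tr C) \]
defines a continuous map $X\times X\times\overline{B_q}\to X$. For $\rho,\rho'\in M_b(X)$ let
$\rho*\rho'$ be the image of $\rho\otimes\rho'\otimes\beta$ under this map. This product is
bilinear, weakly continuous in each variable, and satisfies (H1). On point measures it is the
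convolution of Theorem \ref{thm1}, and it is the only such extension because finitely
supported measures are weakly dense. In the new coordinate, $\omega_{p,q}$ is a multiple of
$\omega:=\mu_q\otimes da$.

\begin{lemma}\label{block}
The image of $\mu_q\otimes\mu_q\otimes\beta$ under $(R,S,w)\mapsto G$ is $\mu_{2q}$.
\end{lemma}

\begin{proof}
Singular matrices form null sets. By (\ref{gram}), the matrices $G>0$ correspond bijectively
to the triples with $R,S>0$ and $w\in B_q$, and $\Delta(G)=\Delta(R)\Delta(S)\Delta(I-w^*w)$.
The linear map $w\mapsto C$ has the real Jacobian $\Delta(R)^q\Delta(S)^q$. Thus, up to a
constant factor,
\[ \Delta(G)^{p-2q}dG=\Delta(R)^{p-q}dR\cdot\Delta(S)^{p-q}dS\cdot\Delta(I-w^*w)^{p-2q}dw. \]
Integrating $e^{-\tr G}=e^{-\tr R}e^{-\tr S}$ by means of (\ref{gamma}), we see that the last
factor has finite mass and that the normalizations agree.
\end{proof}

We next define the twisted convolution of $\rho,\rho'\in M_b(\Pi_q)$ by
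\[
(\rho\bullet\rho')(f):=\iiint f(R+S+C+C^*)\,e^{-i\im\tr C}\,d\beta(w)\,d\rho(R)\,d\rho'(S)
\]
for $f\in C_b(\Pi_q)$. For $V\in B_q$ put
\[
A_V:=(I-V)^{-1}-\tfrac12I,\qquad g_V(R):=\Delta(I-V)^{-p}e^{-\tr(A_VR)},\qquad
\nu_V:=g_V\,\mu_q.
\]
As $(I-V)^*(A_V+A_V^*)(I-V)=I-V^*V>0$, we have $g_V\in C_b(\Pi_q)$ and $\nu_V\in M_b(\Pi_q)$.
Every $A>0$ equals $A_V$ for $V=(2A-I)(2A+I)^{-1}\in B_q$, and $\mu_q$ has full support.
Therefore \ref{facts}(2) implies:
\begin{enumerate}
\item[(U)] A measure in $M_b(\Pi_q)$ is determined by its values on the functions $g_V$. A
function in $C_b((\Pi_q)^k)$ is determined by its integrals against the measures
$\nu_{V_1}\otimes\dots\otimes\nu_{V_k}$.
\end{enumerate}

\begin{proposition}\label{semigroup}
For all $V,W\in B_q$ we have $\nu_V\bullet\nu_W=\nu_{WV}$.
\end{proposition}

\begin{proof}
By (U) it suffices to show that for all $V,W,Z\in B_q$,
\begin{equation}\label{two}
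\nu_V(g_Z)=\Delta(I-ZV)^{-p},\qquad(\nu_V\bullet\nu_W)(g_Z)=\Delta(I-ZWV)^{-p}.
\end{equation}
Since $i\im\tr C=\frac12\tr(C-C^*)$, the exponential factors in $(\nu_V\bullet\nu_W)(g_Z)$
combine to $e^{-\tr(MG)}$ with
\[ M:=\begin{pmatrix}A_V+A_Z&A_Z-\frac12I\\[2pt]A_Z+\frac12I&A_W+A_Z\end{pmatrix}. \]
The terms $\pm\frac12I$ cancel in $M+M^*$, which is the sum of a positive definite block
diagonal matrix and $E(A_Z+A_Z^*)E^*$. Thus $M+M^*>0$, and (\ref{gamma}) and Lemma
\ref{block} give
\begin{align*}
\nu_V(g_Z)&=\Delta(I-Z)^{-p}\,\Delta(A_V+A_Z)^{-p}\,\Delta(I-V)^{-p},\\
(\nu_V\bullet\nu_W)(g_Z)&=\Delta(I-Z)^{-p}\,\Delta(M)^{-p}\,\Delta(I-V)^{-p}\,\Delta(I-W)^{-p}.
\end{align*}
From $(I-V)A_V=A_V(I-V)=\frac12(I+V)$, and the same for $W$ and $Z$, we obtain
\begin{gather*}
(I-Z)(A_V+A_Z)(I-V)=I-ZV,\\
\begin{pmatrix}I&-Z\\-I&I\end{pmatrix}M\begin{pmatrix}I-V&0\\0&I-W\end{pmatrix}
=\begin{pmatrix}I&-ZW\\-V&I\end{pmatrix}.
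\end{gather*}
Taking determinants yields (\ref{two}). The branches of the powers match: in each case the
logarithms on the two sides differ by a continuous function from the connected set $(B_q)^3$
to $2\pi i\mathbb Z$, and this function vanishes at $V=W=Z=0$, where all eigenvalues equal $1$.
\end{proof}

Theorem \ref{thm1} is contained in the next two propositions.

\begin{proposition}\label{hyper}
$(X,*)$ is a hypergroup with identity $e=(0,0)$ and involution $\overline{(R,a)}=(R,-a)$.
\end{proposition}

\begin{proof}
For $f\in C_b(\Pi_q)$, the bounded continuous function
\[
(R,S,T)\mapsto\bigl((\delta_R\bullet\delta_S)\bullet\delta_T
-\delta_R\bullet(\delta_S\bullet\delta_T)\bigr)(f)
\]
has the integral $\nu_{Z(WV)}(f)-\nu_{(ZW)V}(f)=0$ against $\nu_V\otimes\nu_W\otimes\nu_Z$.
It vanishes by (U), so $\bullet$ is associative.

For $\lambda>0$ define $P_\lambda:M_b(X)\to M_b(\Pi_q)$ by
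$(P_\lambda\rho)(f):=\int f(\lambda R)e^{i\lambda a}\,d\rho(R,a)$. Multiplying $R$ and $S$ by
$\lambda$ multiplies $C$ by $\lambda$, and hence
$P_\lambda(\rho*\rho')=P_\lambda\rho\bullet P_\lambda\rho'$. Thus every $P_\lambda$ annihilates
\[ \rho:=(\delta_x*\delta_y)*\delta_z-\delta_x*(\delta_y*\delta_z)\qquad(x,y,z\in X). \]
In particular, the Euclidean Fourier transform of $\rho$ vanishes on the half space where the
frequency dual to $a$ is positive. It vanishes on the opposite half space because $\rho$ is
real, and then everywhere by continuity. So $\rho=0$, and integration in $x,y,z$ shows that
$*$ is associative.

We have noted (H1). Since $\beta$ has the support $\overline{B_q}$,
\[ \supp(\delta_x*\delta_y)=\{x\cdot_wy:\ w\in\overline{B_q}\}, \]
and (H2) follows from the continuity of $x\cdot_wy$ and the compactness of $\overline{B_q}$.
Axiom (H3) holds because $e\cdot_wx=x\cdot_we=x$ and
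$\overline{x\cdot_wy}=\bar y\cdot_{w^*}\bar x$, and because $w\mapsto w^*$ preserves $\beta$.
For (H4), note first that $x\cdot_{-I}\bar x=e$. Conversely, let $x\cdot_wy=e$. Then
$E^*GE=0$, and as $G$ is positive semidefinite, $GE=0$. This means $C=-R$ and $S=-C^*=R$.
Hence $\im\tr C=0$ and $b=-a$, that is, $y=\bar x$.
\end{proof}

\begin{proposition}\label{haar}
$\omega=\mu_q\otimes da$ is a left and right Haar measure of $(X,*)$.
\end{proposition}

\begin{proof}
Let $f\in C_c(X)$ and $F(S):=\int_\RR f(S,b)\,db$. For $x=(R,a)$, translation invariance of
$db$ gives
\[ \int_X(\delta_x*\delta_y)(f)\,d\omega(y)=\iint F(R+S+C+C^*)\,d\beta(w)\,d\mu_q(S)=:J(R). \]
By the Cauchy--Schwarz inequality, $\tr(R+S+C+C^*)\ge(\sqrt{\tr S}-\sqrt{\tr R})^2$. So for
bounded $R$ only a compact set of matrices $S$ contributes, and $J$ is continuous. The shear
\[
G\mapsto\begin{pmatrix}I&0\\I&I\end{pmatrix}G\begin{pmatrix}I&I\\0&I\end{pmatrix}
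=\begin{pmatrix}R&R+C\\R+C^*&R+S+C+C^*\end{pmatrix}
\]
preserves $\Pi_{2q}$, $\Delta(G)$ and $dG$, and hence $\mu_{2q}$. For $h\in C_c(\Pi_q)$,
Lemma \ref{block} therefore yields
\begin{align*}
\mu_q(hJ)&=\int h(R)F(R+S+C+C^*)\,d\mu_{2q}(G)\\
&=\int h(R)F(S)\,d\mu_{2q}(G)=\mu_q(h)\,\omega(f).
\end{align*}
Thus $J\equiv\omega(f)$, and $\omega$ is a left Haar measure. As the involution preserves
$\omega$ and reverses products, $\omega$ is a right Haar measure as well.
\end{proof}

\begin{remark}
The map $V\mapsto\nu_V$ is injective and $P_1$ is surjective. Proposition \ref{semigroup}
thus also shows that $(X,*)$ is noncommutative for $q\ge2$.
\end{remark}

\section{The Heisenberg convolutions on Weyl chambers of type B}

As in \cite{R} and \cite{V2}, we now pass to the orbits of the action $u.(R,a):=(uRu^*,a)$ of
$U_q$ on $X$. They are the fibres of the proper continuous map
\[ \Psi:X\to Y:=\Xi_q\times\RR,\qquad\Psi(R,a):=(\sigma(\sqrt R),a). \]
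Commutativity will come from the transposition $\tau(R,a):=(R^T,a)$, a device which is also
used in \cite{V2}. The definition of $x\cdot_wy$ gives
\begin{equation}\label{auto}
u.(x\cdot_wy)=(u.x)\cdot_{uwu^*}(u.y),\qquad\tau(x\cdot_wy)=\tau y\cdot_{w^T}\tau x.
\end{equation}
Both $w\mapsto uwu^*$ and $w\mapsto w^T$ preserve $\beta$. Hence $U_q$ acts on $(M_b(X),*)$ by
automorphisms, and $\tau$ is an antiautomorphism.

\begin{proof}[Proof of Theorem \ref{thm2}]
Extend $\circ$ to $M_b(Y)$ by integration; then (H1) holds as before. The definition of
$\circ$ says that
\begin{equation}\label{orbit}
\delta_{\Psi x}\circ\delta_{\Psi y}=\int_{U_q}\Psi(\delta_x*\delta_{u.y})\,du
\end{equation}
for $x=(\xi^2,a)$ and $y=(\eta^2,b)$. By (\ref{auto}) the right side depends only on the
orbits of $x$ and $y$, so (\ref{orbit}) holds for all $x,y\in X$. Consequently
$\Psi\rho\circ\Psi\rho'=\Psi(\rho*\rho')$ for $\rho,\rho'$ in the subalgebra $\mathcal A$ of
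$U_q$-invariant measures in $M_b(X)$. Moreover $\Psi(\mathcal A)=M_b(Y)$, since a measure on
$Y$ may be lifted by $(\xi,a)\mapsto(\xi^2,a)$ and averaged over $U_q$. The algebra
$\mathcal A$ contains $\delta_e$ and is stable under $\tau$ and the involution. Thus $\circ$
inherits associativity and (H3), and $\Psi\tau=\Psi$ gives commutativity:
\[
\Psi\rho\circ\Psi\rho'=\Psi\tau(\rho*\rho')=\Psi(\tau\rho'*\tau\rho)=\Psi\rho'\circ\Psi\rho
\qquad(\rho,\rho'\in\mathcal A).
\]
The measure (\ref{orbit}) has the support
$\{\Psi(x\cdot_w(u.y)):w\in\overline{B_q},\,u\in U_q\}$, which gives (H2) by compactness. This
set contains $(0,0)$ exactly when $u.y=\bar x$ for some $u$, which is (H4).

By (\ref{orbit}), Proposition \ref{haar} and the $U_q$-invariance of $\omega$, the image
$\Psi\omega$ is a Haar measure. By Weyl's integration formula (Theorem VI.2.3 of \cite{FK}),
the image of $dR$ under $\sigma$ is a multiple of $\prod_{i<j}(s_i-s_j)^2\,ds$. Substituting
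$s_i=\xi_i^2$, we find that $\Psi\omega$ is a multiple of (\ref{haar2}).
\end{proof}

\section{The product formula for Laguerre functions}

In this section we use Proposition \ref{semigroup} to turn (\ref{product}) into the
functional equation of the characters of $U_q$. We first collect the notions involved.

\begin{spherical}
For a partition ${\bf m}=(m_1\ge\dots\ge m_q\ge0)$ let $\Phi_{\bf m}$ be the character of the
irreducible polynomial representation of $GL_q(\mathbb C)$ with highest weight $\bf m$,
normalized by $\Phi_{\bf m}(I)=1$. These normalized Schur polynomials in the eigenvalues are
the spherical polynomials of $\Pi_q$. They are homogeneous of degree $|{\bf m}|=\sum_jm_j$ and
form a basis of the holomorphic polynomials on $M_{q,q}$ which are invariant under conjugation
by $U_q$. By Schur's lemma,
\begin{equation}\label{schur}
\int_{U_q}\Phi_{\bf m}(uWu^*V)\,du=\Phi_{\bf m}(V)\Phi_{\bf m}(W)\qquad(V,W\in M_{q,q}).
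\end{equation}
With $(p)_{\bf m}:=\prod_{j=1}^q(p-j+1)_{m_j}$, Lemma XI.2.3 of \cite{FK} states that for
$M+M^*>0$,
\begin{equation}\label{gamma2}
\int_{\Pi_q}e^{-\tr(MR)}\Phi_{\bf m}(R)\,d\mu_q(R)
=(p)_{\bf m}\,\Delta(M)^{-p}\,\Phi_{\bf m}(M^{-1}).
\end{equation}
Define binomial coefficients by the finite expansion
$\Phi_{\bf m}(I+V)=\sum_{\bf n}\binom{\bf m}{\bf n}\Phi_{\bf n}(V)$. The Laguerre polynomials
and the normalized Laguerre functions are
\[
L^p_{\bf m}(R):=\sum_{\bf n}\binom{\bf m}{\bf n}\frac{(p)_{\bf m}}{(p)_{\bf n}}\Phi_{\bf n}(-R),
\qquad \ell_{\bf m}(R):=e^{-\tr R/2}\,\frac{L^p_{\bf m}(R)}{L^p_{\bf m}(0)},
\]
where $L^p_{\bf m}(0)=(p)_{\bf m}$, and $\tilde\phi^p_{\bf m}(\xi):=\ell_{\bf m}(\xi^2)$.
Clearly $\ell_{\bf m}$ is bounded on $\Pi_q$. Formula (\ref{gamma2}) with $M=(I-V)^{-1}$ gives
its well-known Laplace transform (cf.\ Section XV.4 of \cite{FK}) in the form
\begin{equation}\label{lag}
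\nu_V(\ell_{\bf m})=\sum_{\bf n}\binom{\bf m}{\bf n}\Phi_{\bf n}(V-I)=\Phi_{\bf m}(V)
\qquad(V\in B_q).
\end{equation}
\end{spherical}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $\phi\in C_b(\Xi_q)$ put $f(R):=\phi(\sigma(\sqrt R))$ and $F(V):=\nu_V(f)$. Formula
(\ref{product}) is the case $R=\xi^2$, $S=\eta^2$ of
\begin{equation}\label{product2}
f(R)f(S)=\int_{U_q}(\delta_R\bullet\delta_{uSu^*})(f)\,du\qquad(R,S\in\Pi_q).
\end{equation}
By (\ref{auto}) both sides depend only on the spectra of $R$ and $S$, so (\ref{product}) and
(\ref{product2}) are equivalent. We integrate against $\nu_V\otimes\nu_W$ and note that
$S\mapsto uSu^*$ maps $\nu_W$ to $\nu_{uWu^*}$. By Proposition \ref{semigroup} and (U),
formula (\ref{product2}) is then equivalent to
\begin{equation}\label{functional}
F(V)F(W)=\int_{U_q}F(uWu^*V)\,du\qquad(V,W\in B_q).
\end{equation}
For $\phi=\tilde\phi^p_{\bf m}$ this holds by (\ref{lag}) and (\ref{schur}), which proves the
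product formula.

Conversely, let $\phi\ne0$ satisfy (\ref{product}). The function $F$ is holomorphic on $B_q$
and invariant under conjugation by $U_q$, and $F\ne0$ by (U). Its expansion into homogeneous
polynomials converges locally uniformly and has the form
$F=\sum_k\sum_{|{\bf m}|=k}c_{\bf m}\Phi_{\bf m}$. Inserting this into (\ref{functional}) and
comparing coefficients with the help of (\ref{schur}), we obtain
$c_{\bf m}c_{\bf n}=\delta_{{\bf m},{\bf n}}c_{\bf m}$. Hence $F=\Phi_{\bf m}$ for some
$\bf m$, and $f=\ell_{\bf m}$ by (\ref{lag}) and (U).
\end{proof}

\begin{remark}
Let $\alpha\in C_b(Y)$ be nonzero and multiplicative. From
$\delta_{(\xi,a)}\circ\delta_{(0,b)}=\delta_{(\xi,a+b)}$ we get
$\alpha(\xi,a)=e^{i\lambda a}\alpha(\xi,0)$ for some $\lambda\in\RR$. For $\lambda>0$, a
function of this form is multiplicative exactly when $\xi\mapsto\alpha(\xi/\sqrt\lambda,0)$
satisfies (\ref{product}), and complex conjugation changes the sign of $\lambda$. The
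characters of $Y$ with $\lambda\ne0$ are therefore precisely the functions
$e^{i\lambda a}\tilde\phi^p_{\bf m}(\sqrt{|\lambda|}\,\xi)$. Those with $\lambda=0$ are the
characters of the Bessel hypergroup on $\Xi_q$, which are determined in Section 4 of \cite{R}.
For the topology of the dual space, the Plancherel measure, the subhypergroups and the limit
case $p=2q-1$, which we do not revisit, see \cite{V2}.
\end{remark}

\end{document}
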